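\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{\geq0}}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathcal F}
\newcommand{\Oq}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}
\title[Harmonic analysis on dynamical quantum groups]{Harmonic analysis on dynamical quantum groups of arbitrary rank}
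\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koelink and Rosengren showed that the matrix elements of the $\mathrm{SU}(2)$ dynamical quantum group are Askey--Wilson polynomials in a central element, and that the Haar functional is the Askey--Wilson measure. We extend this to the exchange dynamical quantum group of every simple Lie algebra. In rank $r$ there are $r$ Casimir elements. They generate the centre of the weight zero subalgebra, and the whole algebra is a free module over this centre. The matrix elements thereby become vector-valued polynomials in $r$ variables. These are eigenfunctions of commuting $q$-difference operators, and they are orthogonal with respect to a positive definite matrix weight, which we express in terms of theta functions. The weight is scalar for $r=1$ and necessarily has infinite size for $r\geq2$.
\end{abstract}

\maketitle

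\section{Introduction}

Dynamical quantum groups are the algebras behind the Yang--Baxter equation satisfied by $6j$-symbols. Etingof and Varchenko \cite{ev1} attached one of them, the exchange dynamical quantum group $\F$, to each simple Lie algebra $\g$. It is obtained by twisting the quantized function algebra with fusion matrices that depend on two dynamical variables $\la$ and $\mu$.

For $\g=\mathfrak{sl}(2)$, Koelink and Rosengren \cite{kr} found a central element $\Xi$ that has no non-dynamical counterpart. Their main result \cite[Theorem 3.5]{kr} writes every matrix element as a monomial times an Askey--Wilson polynomial in $\Xi$. They also identified the Haar functional with the Askey--Wilson measure, and they suggested that higher rank should lead to orthogonal polynomials in several variables. The rank one theory was later related to twisted primitive elements by Stokman \cite{s} and taken to the elliptic level in \cite{knr}. Koelink and van Norden \cite{kn} studied the algebraic structure of the dynamical $\mathrm U(n)$ quantum group, leaving its harmonic analysis for later work. To our knowledge, neither the polynomial form of the matrix elements nor the Haar measure has been obtained in rank greater than one.

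Here we treat all simple Lie algebras and all matrix elements. Let $r$ be the rank of $\g$. We construct central elements $\Xi_1,\dots,\Xi_r$, corresponding to the fundamental characters, and an explicit set of \emph{reduced} matrix elements $m$, which replace the monomials of \cite{kr}. Writing $\star$ for the product of $\F$, we show that every matrix element has a unique finite expansion
$$t=\sum_m P_{t,m}(\Xi)\star m .$$
The vector-valued polynomials $P_t=(P_{t,m})_m$ have the main properties of Askey--Wilson polynomials. They satisfy explicit recurrence relations, they are eigenfunctions of commuting $q$-difference operators, and they are orthogonal with respect to a positive definite weight. On the centre, the Haar functional is integration against the Weyl measure times
\begin{equation}\label{w1}
w_1(z)=\sum_{\ka\in P_+}\frac{\chi_\ka(q^{-2(\la+\rho)})\,\chi_\ka(q^{2(\mu+\rho)})\,\chi_\ka(z^{-1})}{\chi_\ka(q^{2\rho})},
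\end{equation}
where the $\chi_\ka$ are the irreducible characters. We evaluate this series, and every other entry of the weight, in terms of one finite list of functions built from theta quotients.

The passage to vector-valued polynomials cannot be avoided. For $r\geq2$ we prove that the weight zero subalgebra has infinite rank over its centre, so the scalar form of \cite[Theorem 3.5]{kr} holds only in rank one. We do not obtain a formula for $P_{t,m}$ as a single hypergeometric series when $r\geq2$.

Several ingredients come from earlier work. Formula \eqref{cas} for the Casimir elements is a two-sided version of the twisted adjoint action that defines principal series representations of complex quantum groups, cf.\ \cite{vy}. For the quantum Lorentz group, tensor products of such representations were related to Askey--Wilson polynomials by Buffenoir and Roche \cite{br}. Freeness over normal elements was proved for related non-dynamical algebras by Yakimov \cite{y}. We use the trace functions of \cite{est,ev2}, and the factorization \eqref{trace} is taken from \cite[\S4.2]{ev2}. In type $A$, the series \eqref{w1} occurs in physics as the conjectured Schur index of the theory $T_N$, up to a prefactor \cite{grry}; see \cite{pp} for closed forms of such indices in rank one and in other examples. Our summation by partial fractions follows ideas of Szenes and Vergne \cite{sv}.

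The paper is organized as follows. In \S2 we recall the algebra $\F$ and represent it faithfully on multiplicity spaces. In \S3 we construct the Casimir elements. We then obtain the polynomial form of the matrix elements (Theorem \ref{free}), the centre (Theorem \ref{centre}) and the difference equations (Theorem \ref{diff}). In \S4 we compute the density of the Haar functional (Theorems \ref{dens} and \ref{theta}), prove the orthogonality (Theorem \ref{orth}) and recover the rank one case. The Appendix contains a lemma on partial fractions.

\section{Preliminaries on dynamical quantum groups}

\subsection{The quantized function algebra}

We write $P$, $P_+$, $\al_i$, $\om_i$, $\rho$ and $W$ for the weights, dominant weights, simple roots, fundamental weights, Weyl vector and Weyl group of $\g$. Short roots have squared length $2$. The longest element of $W$ is $\si_0$, and $\La^*=-\si_0\La$. Weights are ordered by dominance.

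Let $T=\Hom(P,\C^\times)$, with characters $z\mapsto z^\ga$ and compact form $T_c$. We fix $0<q<1$ and define $q^\ka\in T$ by $(q^\ka)^\ga=q^{(\ka,\ga)}$. Let $\delta(z)$ be the Weyl denominator and $d_\La=\chi_\La(q^{2\rho})$. By $dz$ we denote the Weyl measure on $T_c$, for which the $\chi_\La$ are orthonormal.

We use the conventions of \cite{ev2} for $U_q(\g)$, so that $\Delta(E_i)=E_i\ot K_i+1\ot E_i$ and $\Delta(F_i)=F_i\ot1+K_i^{-1}\ot F_i$. Modules are finite-dimensional and of type 1, so $T$ acts on them. The simple module $V_\La$ has highest weight vector $v_\La$. The braiding $c_{V,V'}$ is the universal $R$-matrix followed by the flip. On vectors of weights $\ga$ and $\ga'$,
\begin{equation}\label{tri}
R^{\pm1}(v\ot v')=q^{\pm(\ga,\ga')}v\ot v'+\dotsb,
\end{equation}
where the omitted terms have higher weight in the first factor and lower weight in the second.

For a module $Y$ with dual bases $e_j$ and $e^j$, we use the intertwiners $\mathrm{coev}=\sum e_j\ot e^j$ and $\mathrm{ev}'(e\ot f)=f(q^{2\rho}e)$. The partial trace $\tr^r_Y$ over a rightmost factor $Y$ is taken with $q^{2\rho}$ inserted, and the partial trace $\tr^l_Y$ over a leftmost factor with $q^{-2\rho}$ inserted. Both preserve intertwiners. For $X=V_\nu$ one has the standard identity
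\begin{equation}\label{hopf}
\tr^r_Y(c_{Y,X}c_{X,Y})=\tr^l_Y(c_{X,Y}c_{Y,X})=\chi_Y(q^{2(\nu+\rho)}).
\end{equation}
In compositions we often omit tensor factors equal to the identity.

The matrix elements $t_{\xi,v}:a\mapsto\xi(av)$, where $\xi\in V^*$ and $v\in V$, span the quantized function algebra $\Oq$. It is a domain, with product $t_{\xi,v}t_{\xi',v'}=t_{\xi\ot\xi',v\ot v'}$. We write $t_{\xi,v}\in\Oq_{\al\be}$ if $\xi\in V[\al]^*$ and $v\in V[\be]$. The matrix elements of $V_\La$ span $\Oq^\La$, and $h$ is the projection of $\Oq=\bigoplus\Oq^\La$ onto $\Oq^0=\C$.

We recall some facts on the compact real form, cf.\ \cite{ks,vy}. Let $e_j$ be an orthonormal basis of $Y$ consisting of vectors of weights $\ga_j$, and put $u_{kj}=t_{e^k,e_j}$. Then $u_{kj}^*=t_{e_k,e^j}$, and the corresponding unitary matrix for $Y^*$ is $q^{(\rho,\ga_k-\ga_j)}u_{kj}^*$. The form $\langle a,b\rangle=h(b^*a)$ is an inner product, for which left and right multiplication by elements of $\Oq$ are bounded. As $Y=V_\ka$ varies, the $u_{kj}$ form an orthogonal basis, with
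\begin{equation}\label{schur}
h(u_{kj}^*u_{kj})=\frac{q^{-2(\rho,\ga_k)}}{d_\ka},\qquad h(u_{kj}u_{kj}^*)=\frac{q^{2(\rho,\ga_j)}}{d_\ka}.
\end{equation}
Moreover,
\begin{equation}\label{kms}
h(ba)=q^{-2(\rho,\al+\be)}h(ab),\qquad a\in\Oq_{\al\be},\ b\in\Oq.
\end{equation}

\subsection{The exchange dynamical quantum group}

An intertwiner $\Phi:V_\mu\to V_{\mu-\be}\ot V$ has an expectation value $\langle\Phi\rangle\in V[\be]$, defined by $\Phi v_\mu=v_{\mu-\be}\ot\langle\Phi\rangle+\dotsb$. When $\mu$ is far from the walls, each $v\in V[\be]$ is the expectation value of a unique intertwiner $\Phi^v_\mu$. Dually, for $\xi\in V[\al]^*$ we define $\Psi^\xi_\la:V_{\la-\al}\ot V\to V_\la$ by $\Psi^\xi_\la\Phi^v_\la=\xi(v)$. The fusion matrix is defined by
$$\langle(\Phi^{v'}_{\mu-\be}\ot1)\Phi^v_\mu\rangle=J(\mu)(v'\ot v).$$
It is an invertible rational function of $q^\mu$, and it tends to $1$ when all $(\mu,\al_i)\to-\infty$ \cite{abrr,ev1}.

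\begin{definition}
Let $K$ be the field of rational functions of $(q^\la,q^\mu)\in T^2$. The algebra $\F$ is the left $K$-space $K\ot\Oq$, with $\F_{\al\be}=K\ot\Oq_{\al\be}$ and with the product given by
\begin{align*}
t_{\xi,v}\star t_{\xi',v'}&=t_{(\xi'\ot\xi)J(\la)^{-1},\,J(\mu)(v'\ot v)},\\
t\star f(\la,\mu)&=f(\la-\al,\mu-\be)\,t,\qquad t\in\Oq_{\al\be},\ f\in K.
\end{align*}
The Haar functional $h:\F\to K$ is the $K$-linear extension of $h$.
\end{definition}

This is the algebra $F_q(G)$ of \cite{ev1}, except that we take coefficients in $K$ instead of sums of products of meromorphic functions of $\la$ and of $\mu$. The $t_{\xi,v}$ are the matrix elements of its corepresentations. For $\mathfrak{sl}(2)$ one obtains the algebra of \cite{kr}, up to normalization of the generators; cf.\ \cite[\S6]{ev1}. Products of elements of $\Oq$ written without $\star$ are always taken in $\Oq$. We extend $\langle a,b\rangle$ $K$-linearly in $a$.

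Fix real strictly antidominant $\la_0$ and $\mu_0$ whose coordinates are rationally independent. By the \emph{non-dynamical limit} we mean $(\la,\mu)=n(\la_0,\mu_0)$ with $n\to\infty$. In this limit, $t\star t'\to t't$ for $t,t'\in\Oq$.

\begin{lemma}\label{lim}
A product of non-zero homogeneous elements of $\F$ is non-zero. The pairing $h(a\star b)$ between $\F_{\al\be}$ and $\F_{-\al,-\be}$ is non-degenerate. For each $b\in\Oq_{\al\be}$ there is a unique $b^\vee\in\F_{-\al,-\be}$ such that $h(a\star b^\vee)=\langle a,b\rangle$ for all $a\in\F_{\al\be}$, and these elements span $\F_{-\al,-\be}$.
\end{lemma}

\begin{proof}
In the non-dynamical limit, a non-zero element of $K$ is asymptotic to a non-zero constant times a real exponential in $n$. Hence every non-zero element of $\F$ has a $K$-multiple with a non-zero limit in $\Oq$. The first statement follows because $\Oq$ is a domain. The space $\Oq^\La$ can pair only with $\Oq^{\La^*}$, and the finite matrix of this pairing has an invertible limit by \eqref{schur}. This gives the other statements.
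\end{proof}

\subsection{Representations on multiplicity spaces}

We say that a statement holds \emph{generically} if it holds for all $(\la,\mu)\in P_+^2$ outside the zero set of some non-zero Laurent polynomial in $(q^\la,q^\mu)$. An element of $K$ that vanishes generically is zero.

Put $H_\nu(\la,\mu)=\Hom(V_\mu,V_\nu\ot V_\la)$. Let $t=t_{\xi,v}\in\Oq_{\al\be}$, and abbreviate
\begin{gather*}
M=V_\mu,\quad M'=V_{\mu-\be},\quad N=V_\la,\quad N'=V_{\la-\al},\\
\Phi=\Phi^v_\mu,\qquad\Psi=\Psi^\xi_\la.
\end{gather*}
Generically, $t$ acts by
$$H_\nu(\la-\al,\mu-\be)\to H_\nu(\la,\mu),\qquad g\mapsto(1\ot\Psi)(g\ot1)\Phi.$$
We let $f\in K$ act on $H_\nu(\la,\mu)$ by $f(\la,\mu)$. By the definition of $J$, the product $\star$ corresponds to composition.

Let ${}^*N$ be the dual of $N$ defined by the inverse antipode. Then $H_\nu(\la,\mu)=\Hom(M\ot{}^*N,V_\nu)$, and $a\in\F_{\al\be}$ acts by composition with an intertwiner
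$$\hat a:M\ot{}^*N\to M'\ot{}^*N'.$$
Write $\Phi=\sum\Phi_k\ot e_k$ and $\Psi_k=\Psi(\cdot\ot e_k)$ for a basis $e_k$ of $V$. If we identify $M\ot{}^*N$ with $\Hom_\C(N,M)$, then $\hat t(f)=\sum_k\Phi_kf\Psi_k$. For $\al=\be=0$ it follows that
\begin{equation}\label{trace}
\Tr(\hat t\,s)=\sum_k\Tr(\Phi_ks)\Tr(\Psi_ks^{-1}),\qquad s\in T.
\end{equation}
This function is $W$-invariant, since $\hat t$ is an intertwiner.

\begin{lemma}\label{faith}
If $a\in\F_{\al\be}$ and $\hat a=0$ generically, then $a=0$. For $a\in\F_{00}$ one has generically
\begin{equation}\label{qtr}
h(a)=\Tr(\hat a\,q^{2\rho})/(d_\la d_\mu).
\end{equation}
In particular, $h$ is a trace on $\F_{00}$.
\end{lemma}

\begin{proof}
By duality and complete reducibility, our construction identifies
$$\bigoplus_\La\Hom(M,M'\ot V_\La)\ot\Hom(N'\ot V_\La,N)$$
with $\Hom(M\ot{}^*N,M'\ot{}^*N')$. This gives the first statement. The vector $\tr^l_M\Phi=\sum\Tr(\Phi_kq^{-2\rho})e_k$ is invariant, so it vanishes for $V=V_\La$ with $\La\neq0$. Thus \eqref{qtr} follows from \eqref{trace} at $s=q^{-2\rho}$ and $W$-invariance.
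\end{proof}

\section{Matrix elements}

\subsection{Casimir elements}

When working in $\F_{\al\be}$ we use the parameters
\begin{equation}\label{xy}
x=q^{2\la+2\rho-\al},\qquad y=q^{2\mu+2\rho-\be}.
\end{equation}
For a module $Y$, with $u_{kj}$ and $\ga_j$ as in \S2.1, we define
\begin{equation}\label{cas}
C_Ya=\sum_{j,k}x^{-\ga_k}y^{\ga_j}q^{-2(\rho,\ga_j)}\,u_{kj}\,a\,u_{kj}^*,\qquad a\in\Oq_{\al\be},
\end{equation}
and put $\Xi_Y=C_Y1\in\F_{00}$.

\begin{proposition}\label{casp}
The element $\Xi_Y$ acts on $H_\nu(\la,\mu)$ by the scalar $\chi_Y(q^{2(\nu+\rho)})$. It is central in $\F$, and $\Xi_Y\star a=C_Ya$ for $a\in\Oq_{\al\be}$. The map $\chi_Y\mapsto\Xi_Y$ extends to an algebra homomorphism $\C[T]^W\to\F_{00}$.
\end{proposition}

\begin{proof}
By Lemma \ref{faith}, everything follows if we show that $C_Yt$ acts as $\chi_Y(q^{2(\nu+\rho)})\,t$ for $t=t_{\xi,v}$. In the notation of \S2.3, put
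\begin{align*}
\tilde\Phi&=c_{Y,M'}\,\Phi\,c_{M,Y}\,\mathrm{coev}:\ M\to M'\ot Y\ot V\ot Y^*,\\
\tilde\Psi&=\mathrm{ev}'\,c_{N,Y}^{-1}\,\Psi\,c_{Y,N'}^{-1}:\ N'\ot Y\ot V\ot Y^*\to N.
\end{align*}
Let $X=V_\nu$ and $g:M'\to X\ot N'$. Naturality of the braiding and \eqref{hopf} give
$$\tilde\Psi g\tilde\Phi=\tr^r_Y\big(c_{N,Y}^{-1}c_{Y,X}c_{X,Y}c_{N,Y}\big)\,\Psi g\Phi=\chi_Y(q^{2(\nu+\rho)})\,\Psi g\Phi.$$
It remains to find the vector and covector that correspond to $\tilde\Phi$ and $\tilde\Psi$.

Only the leading terms in \eqref{tri} contribute to $\langle\tilde\Phi\rangle$. Indeed, the other terms of the first braiding annihilate $v_\mu$, and those of the second lower the weight in $M'$. Hence
$$\langle\tilde\Phi\rangle=\sum_jq^{(2\mu-\be,\ga_j)}e_j\ot v\ot e^j.$$
Next let $p\in(Y\ot V\ot Y^*)[\al]$, and let $\phi:N\ot Y\to N'\ot Y\ot V$ correspond to $\Phi^p_\la$ by duality. Then $\tilde\Psi\Phi^p_\la=\tr^r_Y(c_{N,Y}^{-1}\Psi c_{Y,N'}^{-1}\phi)$ is a scalar. Taking the quantum trace over $N$ and using cyclicity, we see that it equals $\Psi\circ\tr^l_Y(c_{Y,N'}^{-1}\,\phi\,c_{N,Y}^{-1})$. Again only leading terms contribute to the expectation value of this partial trace, so
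$$\tilde\Psi\Phi^p_\la=\sum_kq^{-(2\la-\al+2\rho,\ga_k)}(e^k\ot\xi\ot e_k)(p).$$
The matrix element of $Y\ot V\ot Y^*$ with this covector and the vector $\langle\tilde\Phi\rangle$ is $C_Yt$.
\end{proof}

We write $Z=K\ot\C[T]^W$ and denote the image of $f\in Z$ in $\F_{00}$ by $f(\Xi)$. We abbreviate $\Xi_\ka=\chi_\ka(\Xi)$ and $\Xi_i=\chi_{\om_i}(\Xi)$.

\subsection{Polynomial form of the matrix elements}

Let $u_\La$ be the matrix element of $V_\La$ formed from the highest weight vector and the covector dual to the lowest weight vector. Put $u_i=u_{\om_i}$ and $\zeta_i=\om_i+\om_i^*$. For $a\in\Oq^\La$, let $\partial_ia$ be the component of $u_iau_i^*$ in $\Oq^{\La+\zeta_i}$. All other components have lower degree.

Give each $V_\La^*$ its dual canonical basis, and transfer this basis to $V_\La$ by the contravariant form. The resulting matrix elements form a basis $\mathcal B$ of $\Oq$. We call $m\in\mathcal B$ \emph{reduced} if it is not proportional to $\partial_ib$ for any $i$ and any $b\in\mathcal B$. If $m\in\Oq^\La$, we write $\deg m=\La$.

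\begin{lemma}\label{red}
Up to non-zero scalars, the elements $\partial_1^{k_1}\dotsm\partial_r^{k_r}m$, with $k\in\Zp^r$ and $m$ reduced, run through $\mathcal B$ exactly once.
\end{lemma}

\begin{proof}
Consider $A=\bigoplus V_\La^*$ with the Cartan product. Let $p$ be one of the $2r$ covectors dual to a highest or lowest weight vector of some $V_{\om_i}$. We use two known facts.

First, left and right multiplication by $p$ agree up to powers of $q$, and they map the dual canonical basis injectively into itself, up to non-zero scalars. In the highest weight case they are, up to powers of $q$, transposed to the map $bv_{\La+\om_i}\mapsto bv_\La$, $b\in U_q^-$, which respects canonical bases. The lowest weight case follows from the symmetry \cite[Proposition 21.1.2]{l}.

Second, $A/pA$ is a domain. In the highest weight case, $pA$ is the annihilator of the Demazure modules $U_q^-v_{s_i\La}$, where $s_i$ is the simple reflection, and this is a completely prime ideal \cite[\S10.1]{j}. The lowest weight case is again symmetric.

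The $2r$ elements $p$ are thus pairwise non-associated normal primes. Hence each basis vector of $A$ is, uniquely up to a scalar, a monomial in the $p$ times a basis vector divisible by no $p$. The same holds in the isomorphic algebra $\bigoplus V_\La$.

The top component of a product of matrix elements is given by the Cartan products of their covectors and of their vectors. Therefore $\partial_i$ multiplies the covector by the lowest prime for $\om_i$ and the highest prime for $\om_i^*$. It multiplies the vector by the highest prime for $\om_i$ and the lowest prime for $\om_i^*$. Different $i$ involve disjoint sets of primes, and the lemma follows.
\end{proof}

We can now give the higher rank form of \cite[Theorem 3.5]{kr}. We assign to the element $\Xi_1^{k_1}\star\dots\star\Xi_r^{k_r}\star m$ the degree $\deg m+\sum k_i\zeta_i$.

\begin{theorem}\label{free}
The space $\F_{\al\be}$ is a free $Z$-module, with the reduced elements of $\Oq_{\al\be}$ as a basis. Thus every matrix element $t\in\Oq^\La_{\al\be}$ has a unique finite expansion
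\begin{equation}\label{exp}
t=\sum_mP_{t,m}(\Xi)\star m,\qquad P_{t,m}\in Z.
\end{equation}
All its terms have degree at most $\La$, and its coefficients are rational functions of $x$ and $y$.
\end{theorem}

\begin{proof}
Take $Y=V_{\om_i}$ in \eqref{cas}. In the non-dynamical limit one term dominates, namely the one with $\ga_j=\om_i$ and $\ga_k=\si_0\om_i$. After division by a monomial in $x$ and $y$, multiplication by $\Xi_i$ therefore tends to the map $a\mapsto u_iau_i^*$.

Consider the elements $\Xi_1^{k_1}\star\dots\star\Xi_r^{k_r}\star m$ of degree $\La$. By \eqref{cas}, they lie in the span of the $\Oq^{\La'}$ with $\La'\leq\La$, and their coefficients are Laurent polynomials in $x$ and $y$. After rescaling, their components in $K\ot\Oq^\La_{\al\be}$ tend to a basis of $\Oq^\La_{\al\be}$, by Lemma \ref{red}. Hence these components form a basis over $K$. Induction on $\La$ completes the proof.
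\end{proof}

We write $P_t=(P_{t,m})_m$, and extend this notation $K$-linearly in $t$. Proposition \ref{casp} then gives the recurrence relations
$$\chi_Y(z)P_t(z)=\sum_{j,k}x^{-\ga_k}y^{\ga_j}q^{-2(\rho,\ga_j)}P_{u_{kj}tu_{kj}^*}(z).$$
They determine all the $P_t$ from their values on the reduced elements.

\subsection{The centre}

The next result shows that Theorem \ref{free} cannot be improved by using further central elements.

\begin{theorem}\label{centre}
The centre of $\F_{00}$ is $Z=K[\Xi_1,\dots,\Xi_r]$. If $\F_{\al\be}\neq0$, then its rank over $Z$ is $1$ for $r=1$ and infinite for $r\geq2$.
\end{theorem}

\begin{proof}
We first show that the centre of $\Oq_{00}$ is generated by the elements $c_i=u_iu_i^*$. We use the following facts from \cite[Chapter 3]{ks} and \cite{ry}. For $a\in\Oq_{\al\be}$, the products $u_\La a$ and $au_\La$ differ by the factor $q^{\pm(\La,\si_0\al-\be)}$, and the same holds for $u_\La^*$. A reduced expression $\si_0=s_{i_1}\dotsm s_{i_\ell}$ gives an irreducible $*$-representation $\pi=\pi_{i_1}\ot\dots\ot\pi_{i_\ell}$ of $\Oq$ on $\ell^2(\Zp^\ell)$, which is faithful on $\Oq_{00}$. Here $\pi_i$ factors through the $i$th copy of quantum $\mathrm{SU}(2)$, whose diagonal generators act as weighted shifts and whose off-diagonal generators act diagonally. Finally, for a suitable enumeration $\be_1,\dots,\be_\ell$ of the positive roots,
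$$\pi(u_\La)e_n=C_\La q^{(\La,\ga(n))}e_n,\qquad \ga(n)=\sum_jn_j\be_j,\quad C_\La\neq0.$$

Let $L_\ga$ be the finite-dimensional span of the $e_n$ with $\ga(n)=\ga$. By irreducibility, compression to $L_\ga$ maps $\pi(\Oq)$ onto $\End(L_\ga)$. By the commutation rule, only the $\Oq_{\al\be}$ with $\al=\si_0\be$ contribute. Multiplication by a suitable $u_\La u_{\La'}^*$, which is a non-zero scalar on $L_\ga$, moves such a component into $\Oq_{00}$. Hence
\begin{equation}\label{onto}
\Oq_{00}\to\End(L_\ga)\quad\text{is surjective.}
\end{equation}

A central element $a\in\Oq_{00}$ is therefore a scalar on each $L_\ga$. A term of the iterated coproduct of $a$ has factors in $\Oq_{\ka_{j-1}\ka_j}$, where $\ka_0=0$. It contributes to the diagonal of $\pi(a)$ only if $\ka_j=s_{i_j}\ka_{j-1}$ for all $j$, that is, only if all $\ka_j$ vanish. The weight $(0,0)$ part of quantum $\mathrm{SU}(2)$ is generated by the product of the off-diagonal generators. So the eigenvalue of $a$ on $e_n$ is a polynomial in the $q^{(\be_j,\be_j)n_j}$. Taking $n$ supported on the simple roots, we see that the scalar on $L_\ga$ is a polynomial in the $q^{2(\om_i,\ga)}$. By faithfulness, $a\in\C[c_1,\dots,c_r]$.

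Now let $S\subset P_+$ be finite and downward closed, and put $\Oq^S=\bigoplus_{\La\in S}\Oq^\La_{00}$. The central elements of $\F_{00}$ in $K\ot\Oq^S$ solve a linear system whose non-dynamical limit describes the central elements of $\Oq_{00}$ in $\Oq^S$. By semicontinuity of rank and Lemma \ref{red}, they form a space of dimension at most $\#\{k:\sum k_i\zeta_i\in S\}$. The monomials in the $\Xi_i$ already span a space of this dimension. This proves the first statement.

For $r=1$, the spaces $\Oq^\La_{\al\be}$ have dimension at most one, and only the lowest non-zero one contains a reduced element. For $r\geq2$, the dimensions of the $L_\ga$ are unbounded. By \eqref{onto}, $\Oq_{00}$ is then not a finitely generated module over $\C[c_1,\dots,c_r]$. Neither is $\Oq_{\al\be}$, since it contains $a\Oq_{00}\simeq\Oq_{00}$ for any non-zero $a\in\Oq_{\al\be}$. By Lemma \ref{red}, $\Oq_{\al\be}$ contains infinitely many reduced elements.
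\end{proof}

\subsection{Difference equations}

\begin{theorem}\label{diff}
Fix $\al$ and $\be$. For $\ka\in P_+$, let $\Gamma$ be the set of weights of $V_\ka\ot V_\ka^*$. There are column-finite matrices $A_\ga(z)$, $\ga\in\Gamma$, with entries in $K(T)$, such that
$$\sum_{\ga\in\Gamma}A_\ga(z)P_t(q^{2\ga}z)=\chi_\ka(q^{2(\La+\rho)})P_t(z)$$
for all $\La$ and all $t\in\Oq^\La_{\al\be}$. The difference operators belonging to different $\ka$ commute.
\end{theorem}

\begin{proof}
Let $D$ be the $K$-linear operator on $\F_{\al\be}$ that multiplies $\Oq^\La_{\al\be}$ by $\chi_\ka(q^{2(\La+\rho)})$. Such operators commute, so we need only show that $D$ is a difference operator. Put $Y=V_\ka$ and $B_M=c_{M,Y}c_{Y,M}$. By naturality and \eqref{hopf}, an intertwiner $\Phi:M\to M'\ot V_\La$ satisfies
$$\tr^l_Y\big(B_{M'}^{-1}(1_Y\ot\Phi)B_M\big)=\chi_\ka(q^{2(\La+\rho)})\,\Phi.$$
Hence $\widehat{Da}=\tr^l_Y(B_{M'}^{-1}(1_Y\ot\hat a)B_M)$.

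This formula shows that the $\nu$-isotypic block of $\hat a$ contributes to the $\nu'$-isotypic block of $\widehat{Da}$ only if $Y\ot V_\nu$ and $Y\ot V_{\nu'}$ have a common constituent. In that case $\nu-\nu'\in\Gamma$. Let $I\subset\C[T]^W\ot\C[T]^W$ be the ideal of functions that vanish at all pairs $(z,q^{2\ga}z)$ with $\ga\in\Gamma$. Proposition \ref{casp} and Lemma \ref{faith} now give
$$\sum_if_i(\Xi)\star D\big(g_i(\Xi)\star a\big)=0\qquad\text{for }\sum_if_i\ot g_i\in I.$$

Fix reduced elements $m$ and $m'$, and send $g\in\C[T]^W$ to the coefficient of $m'$ in $D(g(\Xi)\star m)$. This map extends to a $K(T)$-linear functional on $K(T)\ot\C[T]^W$ that vanishes on the ideal generated by $I$. Localization and field extension preserve radical ideals in characteristic zero, and $\Gamma$ is $W$-stable. So this is the ideal of the finitely many $K(T)$-points $q^{2\ga}z$ of $T/W$, and the functional is a linear combination of evaluations at these points. Its coefficients $A_\ga(z)_{m'm}$ are determined by its values on a fixed finite set of $g$. For given $m$ they therefore vanish for all but finitely many $m'$.
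\end{proof}

\section{The Haar functional}

\subsection{The density}

By \eqref{cas}, the Casimir elements act on $\Oq_{\al\be}$ for all numerical values of $(x,y)\in T^2$. For $a,b\in\Oq_{\al\be}$ we define
\begin{equation}\label{wab}
w_{a,b}(z)=\sum_{\ka\in P_+}\langle\Xi_\ka\star a,b\rangle\,\chi_\ka(z^{-1}).
\end{equation}
We write $w_a=w_{a,1}$, and extend this notation $K$-linearly to $a\in\F_{00}$.

\begin{theorem}\label{dens}
The series \eqref{wab} converges absolutely and uniformly for $(x,y,z)$ in a neighbourhood of $T_c^3$. For $x$ and $y$ near $T_c$,
\begin{equation}\label{int}
\langle f(\Xi)\star a,b\rangle=\int_{T_c}f(z)\,w_{a,b}(z)\,dz,\qquad f\in\C[T]^W.
\end{equation}
In particular, $h(f(\Xi))=\int fw_1\,dz$, where $w_1$ is given by \eqref{w1}.

If $x,y\in T_c$, then the adjoint of $f(\Xi)$ is $\bar f(\Xi)$, where $\bar f$ is the complex conjugate of $f$ on $T_c$. The form $(a,b)\mapsto w_{a,b}(z)$ is then positive semidefinite for all $z\in T_c$. In particular, $w_1\,dz$ is a probability measure.
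\end{theorem}

\begin{proof}
With $u=u_{kj}$ we have $\langle uau^*,b\rangle=\langle au^*,u^*b\rangle$. In absolute value this is at most $C\,h(uu^*)$, where $C$ depends only on $a$ and $b$. By \eqref{cas} and \eqref{schur},
$$|\langle\Xi_\ka\star a,b\rangle|\leq C\,\chi_\ka(|x|^{-1})\,\chi_\ka(|y|)/d_\ka.$$
Since $d_\ka\geq q^{-2(\ka,\rho)}$, the series converges as stated. Orthonormality of the characters gives \eqref{int}. The same two formulas give $h(\Xi_\ka)=\chi_\ka(x^{-1})\chi_\ka(y)/d_\ka$, which proves \eqref{w1}.

By \eqref{kms}, the adjoint of $a\mapsto u_{kj}au_{kj}^*$ is $b\mapsto q^{2(\rho,\ga_j+\ga_k)}u_{kj}^*bu_{kj}$. For $x,y\in T_c$, the adjoint of $C_Y$ is therefore
$$b\mapsto\sum_{j,k}x^{\ga_k}y^{-\ga_j}q^{2(\rho,\ga_k)}u_{kj}^*\,b\,u_{kj},$$
and this is $C_{Y^*}$. It follows that $\int|f|^2w_{a,a}\,dz=\|f(\Xi)\star a\|^2\geq0$ for all $f\in\C[T]^W$. As $w_{a,a}$ is continuous and $W$-invariant, it is non-negative.
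\end{proof}

\subsection{Evaluation in terms of theta functions}

In this subsection $\be$ and $\be_i$ denote positive roots, and $p_\be=q^{(\be,\be)}$. Let $\mathcal A$ be the span of the functions of $s\in T$ of the form $s^\ga/\prod(1-cs^\be)$, where the product runs over finitely many pairs $(c,\be)$ with $c\in\C^\times$. For $f\in\mathcal A$ we define the formal series
$$\Theta_f(u)=\sum_{l\in P}u^l\,\CT f(q^{2(l+\ep\rho)}),$$
where $\CT$ is the constant term of the Laurent expansion at $\ep=0$. Replacing $f(s)$ by $f(q^{2n}s)$, $n\in P$, multiplies $\Theta_f$ by $u^{-n}$.

Fix a small real weight $\eta$ whose coordinates in every basis of roots are irrational. We call
\begin{equation}\label{elem}
e(s)=\frac{s^\ga}{\prod_{i=1}^r(1-c_is^{\be_i})^{m_i}},\qquad\ga\in P,\ m_i\geq1,
\end{equation}
an \emph{elementary fraction} if the $\be_i$ form a basis in which all coordinates of $\ga+\eta$ lie between $0$ and $1$.

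For such a fraction, $\Theta_e(u)$ converges when $|u|$ is near $q^{2\eta}$, and it can be summed. Put $\theta(u;p)=(u,p/u;p)_\infty$. Kronecker's case of the ${}_1\psi_1$ sum \cite[(II.29)]{gr} gives, for $p<|u|<1$,
$$\varphi_m(c,u;p):=\sum_{n\in\Z}\frac{u^n}{(1-cp^n)^m}=\frac{(p;p)_\infty^2}{(m-1)!}\,\frac{\partial^{m-1}}{\partial c^{m-1}}\,\frac{c^{m-1}\theta(cu;p)}{\theta(c;p)\,\theta(u;p)}.$$
Embed $P$ in $\Z^r$ by $l\mapsto((l,\be_i^\vee))_i$, and write $\ga=\sum g_i\be_i$. Then
\begin{equation}\label{closed}
\Theta_e(u)=\CT\ q^{2\ep(\rho,\ga)}\operatorname{Av}\prod_{i=1}^r\varphi_{m_i}\big(c_iq^{2\ep(\rho,\be_i)},\,u_ip_{\be_i}^{g_i};\,p_{\be_i}\big),
\end{equation}
where $\operatorname{Av}$ is the average over the finitely many extensions $(u_1,\dots,u_r)$ of the character $u$ from $P$ to $\Z^r$. Thus $\Theta_e$ is a meromorphic function on $T$, given by a finite expression in theta functions and their derivatives.

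\begin{theorem}\label{theta}
There is a finite set $\mathcal E$ of elementary fractions, depending only on $\g$ and $q$, such that for every $a\in\F_{00}$,
\begin{equation}\label{th}
\delta(z^{-1})\,w_a(z)=\sum_{\si,\tau\in W}\ \sum_{e\in\mathcal E}Q_{a,\si,\tau,e}(z)\,\Theta_e\big(q^{2\tau(\mu+\rho)-2\si(\la+\rho)}z^{-1}\big)
\end{equation}
with Laurent polynomials $Q_{a,\si,\tau,e}\in K[T]$. In particular, $w_a$ extends to a meromorphic function of $(q^\la,q^\mu,z)\in T^3$. For $a$ and $b$ in any one bigraded component of $\Oq$, one has $w_{a,b}=w_{a\star b^\vee}$.
\end{theorem}

\begin{proof}
We may take $a=t_{\xi,v}\in\Oq_{00}$. Write $\delta(z^{-1})w_a(z)=\sum_{l\in P}g(l)z^{-l}$. Then $g$ is $W$-antisymmetric and $g(\ka+\rho)=h(\Xi_\ka\star a)\in K$. Decompose the trace \eqref{qtr} into isotypic components, and use Proposition \ref{casp} and the symmetry $d_\nu\chi_\ka(q^{2(\nu+\rho)})=d_\ka\chi_\nu(q^{2(\ka+\rho)})$. This gives, generically,
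\begin{equation}\label{gl}
g(l)=\frac{\delta(s)\Tr(\hat a\,s)}{\delta(q^{2\rho})\,d_\la d_\mu}\bigg|_{s=q^{2l}},\qquad l\in P.
\end{equation}

We now use the Weyl formula for trace functions and the description of their poles \cite[\S2.2, Lemma 2.1 and \S3.2]{ev2}. They state that, for $v\in V[0]$ and $\mu$ far from the walls,
$$\delta(s)\Tr_{V_\mu}(\Phi^v_\mu s)=\sum_{\tau\in W}s^{\tau(\mu+\rho)}r_\tau(s),$$
where $r_\tau$ is a finite sum of products of a rational function of $q^\mu$ and a $V[0]$-valued rational function of $s$. The latter has at most simple poles, on the divisors $s^\be=p_\be^j$ with $j\geq1$.

The second trace in \eqref{trace} is of the same kind. Indeed, for $\xi'\in V^*[0]$, the contraction of $\Phi^{\xi'}_\la\ot1_V$ is $\Psi_\la^\xi$, where $\xi(v)$ is the contraction of $J(\la)(\xi'\ot v)$. The map $\xi'\mapsto\xi$ is invertible over $K$, since $J(\la)\to1$. Hence the function of $s$ in \eqref{gl} equals
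$$\sum_{\si,\tau}s^{\psi_{\si\tau}}R_{\si\tau}(s),\qquad\psi_{\si\tau}=\tau(\mu+\rho)-\si(\la+\rho),\quad R_{\si\tau}\in K\ot\mathcal R.$$
Here $\mathcal R\subset\mathcal A$ is the space of functions with at most simple poles, all on the divisors $s^\be=p_\be^j$ with $j\in\Z$. The three cases $j>0$, $j<0$ and $j=0$ come from the two traces and from $\delta(s^{-1})^{-1}$.

The sum is regular in $s$, so we may evaluate it by putting $s=q^{2(l+\ep\rho)}$ and taking the constant term. Expanding $q^{2\ep(\rho,\psi_{\si\tau})}$ then expresses $g(l)$ as a polynomial over $K$ in the coordinates of $\la+\rho$ and $\mu+\rho$. As functions of generic dominant weights, these coordinates are algebraically independent over $K$. Since $g(l)\in K$, only the term of degree zero remains:
$$g(l)=\sum_{\si,\tau}q^{2(l,\psi_{\si\tau})}\CT R_{\si\tau}(q^{2(l+\ep\rho)}).$$
This is an identity in $K$. Thus $\delta(z^{-1})w_a=\sum\Theta_{R_{\si\tau}}(q^{2\psi_{\si\tau}}z^{-1})$ as formal series.

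Let $\mathcal A'\subset\mathcal A$ be spanned by the fractions $f=s^\ga/\prod(1-cs^\be)$ whose roots $\be$ span a proper subspace. If $0\neq n\in P$ is orthogonal to these roots, then $(u^{-n}-q^{2(n,\ga)})\Theta_f(u)=0$. By Lemma \ref{pf} in the Appendix, there is a finite set $\mathcal E$ whose shifts span a space containing $\mathcal R$ modulo $\mathcal A'$. So \eqref{th} holds up to a formal series in $z$ that is annihilated by a non-zero Laurent polynomial. For $x$ and $y$ near $T_c$, away from the poles of the finitely many coefficients, both sides of \eqref{th} converge near $|z|=q^{-2\eta}$. Their difference is then a holomorphic function annihilated by a non-zero Laurent polynomial, so it vanishes.

Finally, by Lemma \ref{lim}, $\delta(z^{-1})w_{a,b}$ and $\delta(z^{-1})w_{a\star b^\vee}$ are sums of the same series, taken near two possibly different tori. After clearing a denominator, this is a Laurent series in $(q^\la,q^\mu,z)$. Its domain of convergence is logarithmically convex and hence connected, so the two sums are analytic continuations of each other.
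\end{proof}

\subsection{Orthogonality}

Theorem \ref{theta} allows us to pass from semidefiniteness to definiteness.

\begin{lemma}\label{rank}
Let $m_1,\dots,m_n$ be distinct reduced elements of $\Oq_{\al\be}$. The matrix $(w_{m_i,b})$, with $1\leq i\leq n$ and $b\in\Oq_{\al\be}$, has rank $n$ over the meromorphic functions on $T^3$.
\end{lemma}

\begin{proof}
Let $\Bbbk$ be the field of fractions of $Z$, and put $A=\Bbbk\ot_Z\F_{00}$. The algebra $\F_{00}$ is a domain whose finitely generated subalgebras have polynomial growth, so it is an Ore domain. Let $C$ be the centre of its division ring of fractions. Tensor products below are over $\Bbbk$.

We first note that if $E'$ is a regular field extension of $\Bbbk$, then finitely many non-zero ideals of $E'\ot A$ always have non-zero intersection. Indeed, choose in an ideal a non-zero element $\sum e_i\ot a_i$ with the fewest terms. Minimality gives $a_1ba_i=a_iba_1$ for all $b\in A$, so $a_1^{-1}a_i\in C$. The element is therefore $1\ot a_1$ times a non-zero element of the domain $E'\ot C$. A product of such elements is non-zero.

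By \eqref{int} and Lemma \ref{faith}, the map $w:a\mapsto w_a$ extends to a $\Bbbk$-linear trace on $A$. By Theorem \ref{theta}, its image has a finite basis $\vartheta_1,\dots,\vartheta_d$ over $\Bbbk$. Write $w=\sum\vartheta_k\ell_k$ with $\ell_k:A\to\Bbbk$, and let $E=\Bbbk(\vartheta_1,\dots,\vartheta_d)$. Elements of $E$ are meromorphic on $T^3$ and $W$-invariant in $z$. A single-valued algebraic function is rational, so $E/\Bbbk$ is regular.

Suppose that the lemma fails. By Theorem \ref{theta} and Lemma \ref{lim}, there are $f_i\in E$, not all zero, with $\sum f_iw_{m_i\star b}=0$ for all $b\in\F_{-\al,-\be}$. Fix a non-zero $b_0\in\F_{-\al,-\be}$. The elements $m_i\star b_0$ are linearly independent over $Z$, by Theorem \ref{free} and Lemma \ref{lim}. So $\sum f_i\ot(m_i\star b_0)$ is a non-zero element in the radical of the trace $w$ on $E\ot A$.

Let $E'$ be the field of fractions of $E^{\ot d}$, which is again regular, and let $\iota_1,\dots,\iota_d$ be the embeddings $E\to E'$. The radical of each trace $\iota_j\circ w$ is a non-zero ideal of $E'\ot A$, so these radicals have non-zero intersection. The determinant $\det(\iota_j\vartheta_k)$ is the antisymmetrization of $\vartheta_1\ot\dots\ot\vartheta_d$ and is therefore non-zero. Hence the intersection is the common radical of the $\ell_k$, which is defined over $\Bbbk$. We obtain a non-zero $a\in\F_{00}$ with $w_{a\star b}=0$, and thus $h(a\star b)=0$, for all $b\in\F_{00}$. This contradicts Lemma \ref{lim}.
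\end{proof}

\begin{theorem}\label{orth}
Fix $\al$ and $\be$, and let $m$ and $m'$ run over the reduced elements of $\Oq_{\al\be}$. For almost every $(x,y,z)\in T_c^3$, the matrix $(w_{m,m'}(z))$ is positive definite on finitely supported vectors.

Let $t\in\Oq^\La_{\al\be}$ and $t'\in\Oq^{\La'}_{\al\be}$ be matrix elements with respect to fixed orthonormal weight bases. Then
$$\int_{T_c}\sum_{m,m'}P_{t,m}(z)\,w_{m,m'}(z)\,\overline{P_{t',m'}(z)}\,dz=\delta_{tt'}\,\frac{q^{-2(\rho,\al)}}{d_\La}$$
for all $x,y\in T_c$ at which $P_t$ and $P_{t'}$ are defined.
\end{theorem}

\begin{proof}
By Lemma \ref{rank}, each finite set $m_1,\dots,m_n$ admits a minor $\det(w_{m_i,b_j})$ that is non-zero almost everywhere on $T_c^3$. At such a point the span of the $m_i$ meets the radical of the semidefinite form $w_{a,b}(z)$ trivially, so the form is definite on this span. There are countably many finite sets, which proves the first statement. By \eqref{exp} and Theorem \ref{dens}, the integral equals $\langle t,t'\rangle$, which is given by \eqref{schur}.
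\end{proof}

For almost every $x,y\in T_c$, Theorems \ref{free} and \ref{orth} characterize the span of the $P_t$ with $t\in\Oq^\La_{\al\be}$. It consists of the vector-valued polynomials of degree at most $\La$ that are orthogonal to all those of lower degree.

\subsection{The rank one case}

Let $\g=\mathfrak{sl}(2)$, and identify $P$ with $\Z$ and $T$ with $\C^\times$. Then $\Xi_1$ is the central element of \cite{kr}; compare Proposition \ref{casp} with \cite[Lemma 4.3]{kr}. With $x=q^{\la+1}$ and $y=q^{\mu+1}$, formula \eqref{w1} shows that $(z-z^{-1})w_1(z)$ is proportional to
$$\sum_{l\neq0}\frac{(x^l-x^{-l})(y^l-y^{-l})}{q^l-q^{-l}}\,z^l.$$
This is an alternating sum of the logarithmic derivatives of the four functions $\theta(qx^{\pm1}y^{\pm1}z;q^2)$. It is therefore elliptic, with four simple poles. Since it is odd under $z\mapsto z^{-1}$, it vanishes at $z=\pm1,\pm q$. Consequently,
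$$\delta(z)\delta(z^{-1})\,w_1(z)=C\,\frac{(z^2,z^{-2};q^2)_\infty}{\prod_{\pm,\pm,\pm}(qx^{\pm1}y^{\pm1}z^{\pm1};q^2)_\infty},$$
with $C$ independent of $z$. This is the Askey--Wilson weight with the parameters $q^{\mu-\la+1}$, $q^{\la-\mu+1}$, $q^{\la+\mu+3}$, $q^{-\la-\mu-1}$ found in \cite[\S7]{kr}.

Each non-zero $\Oq_{\al\be}$ contains one reduced element $m$, a multiple of the monomial in \cite[Theorem 3.5]{kr}. We have $m\star m^\vee=p(\Xi)$ for a polynomial $p$, so $w_{m,m}=p\,w_1$. By \cite[Lemmas 3.1 and 3.4]{kr}, $p$ is proportional to a product of two Askey--Wilson monomials, which shift two of the four parameters. Theorem \ref{orth} therefore identifies each $P_t$ with a multiple of an Askey--Wilson polynomial, and Theorem \ref{diff} with $\ka=1$ gives its second order difference equation.

\appendix
\section{Partial fractions}

We use the spaces $\mathcal A$, $\mathcal A'$ and $\mathcal R$ of \S4.2.

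\begin{lemma}\label{pf}
There is a finite set $\mathcal E$ of elementary fractions such that $\mathcal R$ is contained in the span of $\mathcal A'$ and the functions $e(q^{2n}s)$, with $e\in\mathcal E$ and $n\in P$.
\end{lemma}

\begin{proof}
We first show that, for fixed $f\in\mathcal A$, the space $\C[T]f$ lies in the span of $\mathcal A'$ and finitely many elementary fractions. By partial fractions in each variable $s^\be$, we may take $f=\prod_\be(1-c_\be s^\be)^{-m_\be}$.

Fix a total order on the positive roots. Suppose that the roots with $m_\be>0$ are linearly dependent. Then there is an integer relation $n\be_0=\sum_{\be>\be_0}n_\be\be$ among them, with $n>0$. With $c=\prod c_\be^{n_\be}$, the element $1-cs^{n\be_0}$ lies in the ideal generated by those $1-c_\be s^\be$ for which $n_\be\neq0$. Multiply and divide $f$ by this element, and expand in partial fractions in $s^{\be_0}$. In each resulting term, some $m_\be$ with $\be>\be_0$ has decreased, and no exponent other than $m_{\be_0}$ has increased. So the vector $(m_\be)$, read from the last root, decreases lexicographically. The process ends with finitely many fractions whose roots are independent.

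Those with fewer than $r$ roots lie in $\mathcal A'$. The others have the form \eqref{elem}, with an arbitrary Laurent polynomial as numerator. The identity $c_is^{\be_i}=1-(1-c_is^{\be_i})$ lets us change $\ga$ by $\pm\be_i$, modulo fractions with smaller $m_i$. By induction on $\sum m_i$, we can bring $\ga$ into the finite set allowed for elementary fractions. This proves the claim.

Now consider an element of $\mathcal R$, whose denominator is a product of distinct factors $1-p_\be^{-j}s^\be$. If these have no common zero, the Nullstellensatz expresses it as a sum of terms with fewer factors. So we may assume that they have a common zero $s_0$. Working modulo $\mathcal A'$, we may also assume that their roots span the whole space. Write $|s_0|=q^{2l_0}$. Each factor then has $j=(l_0,\be^\vee)$, which forces $l_0\in N^{-1}P$ for an integer $N$ depending only on $\g$. A shift $s\mapsto q^{2n}s$ moves $l_0$ into a fixed finite set. Only finitely many denominators remain, and the claim applies to each of them.
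\end{proof}

\end{document}
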